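# Information Systems with Witnesses and L-Domains: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short, self-contained proof is given of Spreen's theorem that information systems with witnesses, together with approximable mappings, form a category equivalent to that of L-domains and Scott continuous functions. The witnesses are eliminated in the first step: inside a fixed state, what a finite set entails does not depend on its witness. The approximations of a state are then indexed by its finite subsets, and the states below it form a retract of its power set. The algebraic and the bounded-complete case are covered as well. In addition, a five-token example shows that Spreen's sufficient condition for bounded completeness is not necessary.

## 1. Introduction

Information systems go back to Scott [8], who used them to describe the elements of an algebraic bounded-complete domain as the theories of a rudimentary logic. Hoofman [4] extended the description to continuous bounded-complete domains, and Spreen, Xu and Mao [12] to all continuous domains. Between the last two classes lie the L-domains of Coquand [3] and Jung [5], in which least upper bounds are required to exist only within principal ideals.

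Spreen [9] found that L-domains are obtained if each consistent set comes with a token that witnesses its consistency. The states of such a system form an L-domain, every L-domain arises in this way, and the correspondence is an equivalence of categories. It restricts to the algebraic and to the bounded-complete L-domains. Here we prove these statements anew, for the same axioms and the same morphisms.

Much of the work in [9] consists in merging witnessed sets. One chooses a witnessed set for each of finitely many tokens, finds a common witness, and transfers the derivations to it. Merging occurs in five of the proofs: those for the single-condition description of states, the canonical basis, the local least upper bounds, the action of an approximable mapping on states, and functoriality.

Later treatments do not remove this work. Spreen's extension to arbitrary domains [10] refers to [9] for the corresponding steps and for the L-domain property. The route in [11] reaches arbitrary domains through a chain of equivalences ending with the representation theorem for abstract bases. The representations of L-domains by Wu, Guo and Li [14] and by Wang, Li and Guo [13], and that of algebraic L-domains by Chen and Jung [2], concern other structures.

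We first show that entailment inside a state does not depend on the witness. This takes a common witness for two tokens, and no merging is needed afterwards. The approximations of a state are directed because its finite subsets are. Local least upper bounds exist because each principal ideal is a retract of a power set.

For the representation of a given L-domain and for the morphisms, we use maps that preserve directed joins. These have to be examined only on the states generated by a single witnessed set. Functoriality, read from functions to relations, then takes one line, and that line also proves the category laws.

All constructions used below are those of [9]; only the proof is different. The independence of the witness appears in [9] as the last step of the lemma on local least upper bounds, and an analogue for closure spaces appears in [13, Section 3.2]. What we add is the observation that the whole theorem can be built on it. Working with retracts of power sets and continuous operators on them is an idea of Scott [7]. Lemma 1 is the familiar embedding of a domain by round ideals [1], and Lemma 3 is proved essentially as in [9]. The only result used without proof is that a full, faithful and essentially surjective functor is an equivalence [6, Section IV.4, Theorem 1].

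Section 2 fixes the terminology from domain theory. Section 3 treats the objects of the two categories and Section 4 their morphisms. Some closing remarks follow in Section 5.

## 2. Domains: definitions and basic facts

We write $X \subseteq_{\rm fin} A$ if $X$ is a finite subset of $A$, and $\mathcal P(A)$ and $\mathcal P_f(A)$ for the sets of all subsets and all finite subsets of $A$. Directed sets are nonempty. We often use that a finite subset of a directed union of sets lies in one of its members.

Let $(D,\sqsubseteq)$ be a *dcpo*, that is, a poset in which each directed set $S$ has a least upper bound $\bigsqcup S$. We write $a \ll \alpha$ if every directed $S$ with $\alpha \sqsubseteq \bigsqcup S$ has an element above $a$. Clearly $a \ll \alpha$ implies $a \sqsubseteq \alpha$, and $a' \sqsubseteq a \ll \alpha \sqsubseteq \alpha'$ implies $a' \ll \alpha'$. An element $a$ with $a \ll a$ is *compact*. A function between dcpos is *Scott continuous* if it is monotone and preserves least upper bounds of directed sets.

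A set $B \subseteq D$ is a *basis* if, for each $\alpha \in D$,
$$\beta(\alpha) = \{\, b \in B \mid b \ll \alpha \,\}$$
has a directed subset with least upper bound $\alpha$. Such a subset is cofinal in $\beta(\alpha)$, so $\beta(\alpha)$ is itself directed with least upper bound $\alpha$. A *domain* is a dcpo with a basis. It is *algebraic* if the compact elements form a basis.

**Lemma 1.** *Let $D$ be a domain with basis $B$. Then $\beta\colon D \to \mathcal P(B)$ is an order embedding, and $\beta(\bigsqcup S) = \bigcup_{s \in S}\beta(s)$ for all directed $S \subseteq D$.*

*Proof.* The map is monotone, and it reflects the order since $\bigsqcup\beta(\alpha) = \alpha$. The set $\bigcup_{s\in S}\beta(s)$ is directed and has least upper bound $\bigsqcup S$. So if $b \in \beta(\bigsqcup S)$, then $b \sqsubseteq u \ll s$ for some $u$ and some $s \in S$, whence $b \in \beta(s)$. The other inclusion holds by monotonicity. ∎

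An *L-domain* is a domain with a least element $\bot$ in which any two elements of a principal ideal ${\downarrow} i = \{\,\alpha \mid \alpha \sqsubseteq i\,\}$ have a least upper bound in ${\downarrow} i$. Every $X \subseteq_{\rm fin} {\downarrow} i$ then has a least upper bound $\bigsqcup^i X$ in ${\downarrow} i$, and
$$i \sqsubseteq j \;\Longrightarrow\; \bigsqcup\nolimits^i X = \bigsqcup\nolimits^j X. \tag{1}$$
Indeed, $i$ bounds $X$ in ${\downarrow} j$, so $\bigsqcup^j X$ lies in ${\downarrow} i$ and is the least upper bound there as well.

A *bc-domain* is a domain with a least element that is *bounded-complete*: every subset with an upper bound has a least one. Let $\mathbf L$ be the category of L-domains and Scott continuous functions. Its full subcategories of algebraic L-domains, bc-domains and algebraic bc-domains are denoted by $\mathbf{aL}$, $\mathbf{BC}$ and $\mathbf{aBC}$.

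## 3. Information systems with witnesses

We recall the definitions of [9], writing entailments as inclusions and keeping the numbering of the axioms.

Let $A$ be a set of *tokens*, $\mathrm{CON} \subseteq A \times \mathcal P_f(A)$, and ${\vdash} \subseteq \mathrm{CON}\times A$. If $(i,X) \in \mathrm{CON}$, we call $i$ a *witness* of $X$ and also write $X \in \mathrm{CON}(i)$. The letters $p,q$ range over $\mathrm{CON}$. For $p = (i,X)$ set
$$\bar p = \{i\}\cup X \qquad\text{and}\qquad [p] = [X]_i = \{\, a \in A \mid p \vdash a \,\}.$$
Finally, $i\,R\,j$ abbreviates $\{i\} \in \mathrm{CON}(j)$.

**Definition 1.** Let $\mathbf t \in A$. Then $\mathcal A = (A,\mathrm{CON},\vdash,\mathbf t)$ is an *information system with witnesses* if, for all $i,j \in A$, $X \in \mathrm{CON}(i)$ and $Y \subseteq_{\rm fin} A$:

- (A1) $\{i\} \in \mathrm{CON}(i)$.
- (A2) $Y \subseteq X \Rightarrow Y \in \mathrm{CON}(i)$.
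- (A3) $\mathbf t \in [\emptyset]_i$.
- (A4) $Y \subseteq [X]_i \Rightarrow Y \in \mathrm{CON}(i)$.
- (A5) $Y \subseteq X \Rightarrow [Y]_i \subseteq [X]_i$.
- (A6) $Y \subseteq [X]_i \Rightarrow [Y]_i \subseteq [X]_i$.
- (A7) $i\,R\,j \Rightarrow X \in \mathrm{CON}(j)$.
- (A8) $i\,R\,j \Rightarrow [X]_i \subseteq [X]_j$.
- (A9) $i\,R\,j \Rightarrow [X]_j \subseteq [X]_i$.
- (A10) If $Y \subseteq [X]_i$, there is $q$ with $\bar q \subseteq [X]_i$ and $Y \subseteq [q]$.

**Definition 2.** A set $x \subseteq A$ is a *state* of $\mathcal A$ if:

- (S1) Every finite subset of $x$ has a witness in $x$.
- (S2) $\bar p \subseteq x \Rightarrow [p] \subseteq x$.
- (S3) Every $a \in x$ lies in some $[p]$ with $\bar p \subseteq x$.

The set of states, ordered by inclusion, is denoted by $|\mathcal A|$. We begin by eliminating the witnesses.

**Lemma 2.** *Let $z$ be a state.*

1. *For $X \subseteq_{\rm fin} z$, all witnesses $i \in z$ of $X$ give the same set $[X]_i$. This set, denoted by $\langle X\rangle_z$, is monotone in $X$.*
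2. *For every state $x \subseteq z$, in particular for $x = z$, the family*
$$\{\, [p] \mid \bar p \subseteq x \,\} = \{\, \langle X\rangle_z \mid X \subseteq_{\rm fin} x \,\}$$
*is directed and has union $x$.*

*Proof.* (1) Let $i,j \in z$ be witnesses of $X$. By (S1), $\{i,j\}$ has a witness $k$. Then $i\,R\,k$ and $j\,R\,k$ by (A2), so $[X]_i = [X]_k = [X]_j$ by (A7)–(A9). Monotonicity follows from (A2) and (A5).

(2) The two families agree because a witness of $X \subseteq_{\rm fin} x$ can be chosen in $x$. The second is directed by monotonicity. The first has union $x$ by (S2) and (S3). ∎

So every state is a directed union of sets $[p]$. The next lemma gives the converse.

**Lemma 3.** *Every $[p]$ is a state, and so is every directed union of states.*

*Proof.* Let $p = (i,X)$. If $q = (j,Y)$ satisfies $\bar q \subseteq [p]$, then $j\,R\,i$ by (A4). Hence $[Y]_j \subseteq [Y]_i \subseteq [X]_i$ by (A8) and (A6), which is (S2).

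For $F \subseteq_{\rm fin} [p]$, Axiom (A10) provides $q$ with $\bar q \subseteq [p]$ and $F \subseteq [q]$. This gives (S3). It also gives (S1), since by (A4) the first component of $q$ is a witness of $F$.

Conditions (S1)–(S3) pass to a directed union because the finitely many tokens in the hypothesis of each lie in one member of the union. ∎

These two lemmas determine the order structure of the states.

**Theorem 4.** *For every information system with witnesses $\mathcal A$, the poset $|\mathcal A|$ is an L-domain with least element $[\emptyset]_{\mathbf t}$ and basis $\{\,[p] \mid p \in \mathrm{CON}\,\}$.*

*Proof.* By Lemma 3, $|\mathcal A|$ is a dcpo in which directed joins are unions. For a state $x$,
$$\bar p \subseteq x \;\Longrightarrow\; [p] \ll x, \tag{2}$$
since a directed family of states covering $x$ has a member that contains $\bar p$, and hence $[p]$. By Lemma 2(2), the sets $[p]$ therefore form a basis.

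Every state contains some token, by (S1) for the empty set. So it contains $\mathbf t$ by (A3) and (S2), and then includes $[\emptyset]_{\mathbf t}$ by (S2).

Now let $z$ be a state, and for $S \subseteq z$ set
$$\rho_z(S) = \bigcup\{\, \langle X\rangle_z \mid X \subseteq_{\rm fin} S \,\}.$$
This is a directed union of states contained in $z$. Thus $\rho_z$ is a monotone map from $\mathcal P(z)$ to ${\downarrow} z$, and by Lemma 2(2) it fixes every element of ${\downarrow} z$. For states $x,y \subseteq u \subseteq z$, applying $\rho_z$ to $x,y \subseteq x\cup y \subseteq u$ yields
$$x,y \subseteq \rho_z(x\cup y) \subseteq u.$$
So $\rho_z(x \cup y)$ is the least upper bound of $x$ and $y$ in ${\downarrow} z$. ∎

We turn to the two additional conditions of [9]. Call $q$ *reflexive* if $\bar q \subseteq [q]$.

- (ALG) If $F \subseteq_{\rm fin} [p]$, there is a reflexive $q$ with $\bar q \subseteq [p]$ and $F \subseteq [q]$.
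- (BC) If $i$ and $j$ are witnesses of $X$, then $[X]_i = [X]_j$.

**Theorem 5.** *Let $\mathcal A$ be an information system with witnesses.*

1. *$|\mathcal A|$ is algebraic if, and only if, $\mathcal A$ satisfies (ALG).*
2. *$|\mathcal A|$ is bounded-complete if $\mathcal A$ satisfies (BC).*

*Proof.* (1) If $q$ is reflexive, then $[q]$ is compact by Implication (2). Conversely, by Lemma 2(2), a compact state $x$ equals some $[q]$ with $\bar q \subseteq x$, and this $q$ is reflexive. Moreover, for reflexive $q$, a state includes $\bar q$ exactly if it includes $[q]$.

Hence (ALG) says that the states $x = [p]$ have the following property: each $F \subseteq_{\rm fin} x$ lies in a compact state contained in $x$. This certainly holds if $|\mathcal A|$ is algebraic. Conversely, if all $[p]$ have the property, then so does every state $x$, by Lemma 2(2). The compact states contained in $x$ then cover $x$. They are directed, as is seen by taking $F = \emptyset$ and $F = \bar q_1 \cup \bar q_2$.

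(2) Under (BC), $\langle X\rangle_z$ is the same for all states $z \supseteq X$. Let $S$ be the union of a family of states bounded by $z$. Then $\rho_z(S)$ is an upper bound of the family, and $\rho_z(S) = \rho_u(S) \subseteq u$ for every upper bound $u$. ∎

Whether (BC) is also necessary is left open in [9]. The following example, which is not used later, shows that it is not.

**Example.** Order five tokens by $\mathbf t < a,b < c,d$, with $a,b$ incomparable and $c,d$ incomparable. Let $\mathrm{CON}(i) = \mathcal P({\downarrow} i)$, so that $R$ is the given order. Set $[X]_c = \{\mathbf t,c\}$ if $c \in X$ or $\{a,b\} \subseteq X$, and $[X]_i = \{\mathbf t\}$ in all other cases.

Axioms (A1)–(A7) are immediate. If $i<j$ and $X \subseteq {\downarrow} i$, then $[X]_i = [X]_j = \{\mathbf t\}$, which gives (A8) and (A9). For (A10) take $q = (\mathbf t,\{\mathbf t\})$ or $q = (c,\{c\})$. The states form the chain $\{\mathbf t\} \subset \{\mathbf t,c\}$, which is bounded-complete. However, $[\{a,b\}]_c \neq [\{a,b\}]_d$.

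For the opposite direction, let $D$ be an L-domain with basis $B$. Note that $\bot \in B$, since $\beta(\bot)$ is nonempty. As in [9], define $\mathcal I(D) = (B,\mathrm{CON},\vdash,\bot)$ by
$$\mathrm{CON}(i) = \mathcal P_f(B \cap {\downarrow} i) \qquad\text{and}\qquad [X]_i = \beta\Bigl(\bigsqcup\nolimits^i X\Bigr).$$

**Theorem 6.** *$\mathcal I(D)$ is an information system with witnesses, and $\beta$ is an order isomorphism of $D$ onto $|\mathcal I(D)|$. The system satisfies (ALG) exactly if $D$ is algebraic, and (BC) exactly if $D$ is bounded-complete.*

*Proof.* Here $i\,R\,j$ means $i \sqsubseteq j$. Axioms (A1)–(A3), (A5) and (A7) are immediate, and (A8) and (A9) follow from Equation (1). If $Y \subseteq_{\rm fin} [X]_i$, then $Y$ is bounded by $\bigsqcup^i X \sqsubseteq i$, which gives (A4) and (A6). By Lemma 1,
$$\beta(\alpha) = \bigcup_{e \in \beta(\alpha)} \beta(e) = \bigcup_{e \in \beta(\alpha)} [\{e\}]_e \tag{3}$$
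for all $\alpha \in D$, and the union is directed. Taking $\alpha = \bigsqcup^i X$ we obtain (A10), with $q$ of the form $(e,\{e\})$.

By Equation (3) and Lemma 3, every $\beta(\alpha)$ is a state. Conversely, the range of $\beta$ contains all $[p]$ and is closed under directed unions, by Lemma 1. So it contains all states, by Lemma 2(2). Thus the order embedding $\beta$ has range $|\mathcal I(D)|$.

If $D$ is bounded-complete, then $\bigsqcup^i X$ does not depend on $i$, so (BC) holds. The remaining claims follow from Theorem 5. ∎

## 4. Approximable mappings

Let $\mathcal A$ and $\mathcal A' = (A',\mathrm{CON}',\vdash',\mathbf t')$ be information systems with witnesses. The letter $r$ ranges over $\mathrm{CON}'$, and $[r]$ is formed in $\mathcal A'$. For a relation $H \subseteq \mathrm{CON}\times A'$ and an arbitrary set $S \subseteq A$ let
$$H(p) = \{\, b \in A' \mid p\,H\,b \,\} \qquad\text{and}\qquad \widehat H(S) = \bigcup\{\, H(q) \mid \bar q \subseteq S \,\}.$$
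The map $\widehat H\colon \mathcal P(A) \to \mathcal P(A')$ is monotone. Since each $\bar q$ is finite, it preserves directed unions.

**Definition 3.** The relation $H$ is an *approximable mapping* from $\mathcal A$ to $\mathcal A'$ if, for all $p = (i,X) \in \mathrm{CON}$, $j \in A$, $Y \subseteq_{\rm fin} A$ and $F \subseteq_{\rm fin} A'$:

- (M1) $\bar r \subseteq H(p) \Rightarrow [r] \subseteq H(p)$, for all $r$.
- (M2) $Y \subseteq X \Rightarrow H(i,Y) \subseteq H(i,X)$.
- (M3) $Y \subseteq [X]_i \Rightarrow H(i,Y) \subseteq H(i,X)$.
- (M4) $i\,R\,j \Rightarrow H(i,X) \subseteq H(j,X)$.
- (M5) If $F \subseteq H(p)$, there are $q,r$ with $\bar q \subseteq [p]$, $\bar r \subseteq H(q)$ and $F \subseteq [r]$.
- (M6) $\mathbf t' \in H(\mathbf t,\emptyset)$.

In this notation, the identity on $\mathcal A$ and the composite of $H$ with an approximable mapping $G$ from $\mathcal A'$ to $\mathcal A''$ are defined in [9] by
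$$\mathrm{Id}_{\mathcal A}(p) = [p] \qquad\text{and}\qquad (H;G)(p) = \widehat G(H(p)).$$
The composite is written $H\circ G$ there. We do not assume that these data form a category, as this will come out of the proof.

**Lemma 7.** *Let $H$ be an approximable mapping. Then, for every $p$, $\widehat H([p]) = H(p)$, and this set is a state of $\mathcal A'$.*

*Proof.* Let $p = (i,X)$. If $q = (j,Y)$ satisfies $\bar q \subseteq [p]$, then $j\,R\,i$ by (A4). Hence $H(q) \subseteq H(i,Y) \subseteq H(p)$ by (M4) and (M3). This shows $\widehat H([p]) \subseteq H(p)$.

Now let $F \subseteq_{\rm fin} H(p)$, and take $q,r$ as in (M5). By (M1), $F \subseteq [r] \subseteq H(q) \subseteq \widehat H([p])$, which proves the reverse inclusion. Moreover, $\bar r \subseteq H(q) \subseteq H(p)$ and $F \subseteq [r]$. This gives (S3) for $H(p)$ and, with (A4), also (S1). Condition (S2) is (M1). ∎

For a Scott continuous function $f\colon |\mathcal A| \to |\mathcal A'|$, define the relation $H^f$ by
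$$H^f(p) = f([p]).$$

**Proposition 8.** *The assignment $f \mapsto H^f$ is a bijection from the Scott continuous functions $|\mathcal A| \to |\mathcal A'|$ onto the approximable mappings from $\mathcal A$ to $\mathcal A'$. Its inverse sends $H$ to the restriction $\mathcal L(H)$ of $\widehat H$ to $|\mathcal A|$.*

*Proof.* Let $H$ be approximable. The map $\widehat H$ preserves directed unions and, by Lemma 7, sends each $[p]$ to a state. By Lemmas 2(2) and 3 it thus sends states to states. So $\mathcal L(H)$ is a Scott continuous function $|\mathcal A| \to |\mathcal A'|$, and $H^{\mathcal L(H)} = H$ by Lemma 7.

Conversely, let $f$ be Scott continuous. By Lemma 2(2) we have, for every state $x$,
$$f(x) = \bigcup\{\, f([q]) \mid \bar q \subseteq x \,\} = \widehat{H^f}(x), \tag{4}$$
where the union is directed. It remains to see that $H^f$ is approximable.

Conditions (M1) and (M6) hold because each $f([p])$ is a state. Conditions (M2), (M3) and (M4) are obtained by applying the monotone function $f$ to the inclusions in (A5), (A6) and (A8). For (M5), let $F \subseteq_{\rm fin} f([p])$. By Equation (4), $F \subseteq f([q])$ for some $q$ with $\bar q \subseteq [p]$. By Lemma 2(2), applied to the state $f([q])$, we then have $F \subseteq [r]$ for some $r$ with $\bar r \subseteq f([q])$. ∎

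We have now collected everything needed for the main result.

**Theorem 9** (Spreen [9]). *Information systems with witnesses and approximable mappings form a category $\mathbf{ISW}$, and the assignments $\mathcal A \mapsto |\mathcal A|$ and $H \mapsto \mathcal L(H)$ define an equivalence $\mathcal L\colon \mathbf{ISW} \to \mathbf L$.*

*Proof.* By definition, $H^{\mathrm{id}} = \mathrm{Id}_{\mathcal A}$. For composable Scott continuous functions $f$ and $g$, Equation (4) for $g$ gives
$$(H^f;H^g)(p) = \widehat{H^g}(f([p])) = g(f([p])) = H^{g\circ f}(p).$$
So the bijections of Proposition 8 carry identities and composites of functions to identities and composites of approximable mappings. Therefore $\mathbf{ISW}$ is a category and $\mathcal L$ is a full and faithful functor. It takes its values in $\mathbf L$ by Theorem 4, and it is essentially surjective by Theorem 6. Hence it is an equivalence. ∎

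**Corollary 10.** *The full subcategories of $\mathbf{ISW}$ determined by (ALG), by (BC), and by both conditions are equivalent to $\mathbf{aL}$, $\mathbf{BC}$ and $\mathbf{aBC}$, respectively.*

*Proof.* By Theorem 5, $\mathcal L$ restricts to a full and faithful functor between the respective subcategories. By Theorem 6, each restriction is essentially surjective. ∎

## 5. Conclusion

Two witnesses of a finite set can disagree about its consequences only if no state contains both. Once this is recorded, a state is approximated along its own finite subsets, as in Scott's original systems, and its principal ideal is a retract of its power set. Condition (BC) makes these retractions agree wherever two of them are defined, which yields bounded completeness. It also constrains tokens that belong to no state, and the Example uses such tokens to show that it is not necessary.

The proof uses the conservativity axiom (A9) at the very start. It is thus specific to L-domains and does not replace the treatment of non-conservative information frames in [10]. The translations to other logical calculi in Sections 5 and 6 of [9] are separate results and have not been considered here.
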